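\documentclass[conference,letterpaper]{IEEEtran}
\usepackage{times,amsfonts,amssymb,amsmath}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title{A Short Proof of the Capacity Scaling Law of Clustered Random Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Garetto, Nordio, Chiasserini and Leonardi found the capacity scaling
exponent of wireless networks whose nodes form a shot-noise Cox process.
We give a short, self-contained proof of their theorem. One cut and one
communication scheme cover all five of its regimes, and the two bounds
agree up to a poly-logarithmic factor. Neither hierarchical cooperation
nor percolation theory is needed.
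\end{abstract}

\section{Introduction and related work}
Cooperation among nodes can raise the throughput of a large wireless
network far above the multi-hop value of \cite{GK}. This was shown for
uniformly placed nodes in \cite{OLT,OJTL}, and for arbitrary placements
with a minimum separation in \cite{NGS}. Garetto, Nordio, Chiasserini and
Leonardi \cite{GNCL} determined the scaling exponent for clustered
networks (see \cite{GNCLj} for the journal version).

Their lower bound combines five transport strategies, three
infrastructures and three access schemes, and builds on the recursive
schemes of \cite{OLT,OJTL,NGS}. Their upper bound uses the percolation
arguments of \cite{AGL} and a power-transfer estimate from \cite{NGS}.
We know of no simpler published proof. In this paper we reprove the
theorem for all values of the parameters, making three simplifications.

First, we replace hierarchical cooperation by a single
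amplify-and-forward step. If the second hop is used when its channel is
the conjugate transpose of the first, then $k$ relays serve $k$ pairs
with the full array gain. Averaging two fading states lets us lower every
link gain at will, so unequal distances and interference between cells
need no analysis. This step loses only a constant factor, whereas the
homogeneous bounds quoted in \cite{GNCL} lose $n^{\epsilon}$.

Second, we use one routing rule throughout. Each flow follows two
straight segments through a random waypoint, over a grid that is refined
near the cluster centres.

Third, we find the cut by using the pigeonhole principle twice. Sorting
the links across the cut by length then gives the very expression that
the scheme achieves.

Several of the underlying ideas are borrowed. Pairing fading states is
the idea of ergodic interference alignment \cite{NGJV}. Niesen
\cite{Niesen} used it to avoid hierarchical cooperation in networks of
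unit area, where no array gain is needed. Matching the states of two
amplify-and-forward hops comes from \cite{JCJ,JWG}. Coherent relaying
was studied in \cite{DH,MB}, with order $k^2$ relays for $k$ pairs.
Bursty transmission and cooperative hopping between cells appear in
\cite{OLT,OJTL,NGS}, straight-line routing in \cite{GK}, and random
waypoints in \cite{VB}. Our grid is a Whitney-type decomposition. The
plan of cutting along a curve that avoids both centres and nodes is that
of \cite{AGL,GNCL}.

We use without proof only the cut-set bound, the ergodic theorem, the
Chernoff and Hoeffding inequalities, and a textbook bound on the norm of
a random matrix.

\section{System Assumptions and Notation}

\subsection{\bf Network Topology}
Fix $\gamma\ge0$, $0<\nu<1$ and $\delta>2$. The network area $\cO$ is a
square torus of side $L=n^\gamma$, with distance $|x-y|$. The cluster
centres $c_j$ form a homogeneous Poisson process with $m=n^\nu$ points on
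average. Given the centres, the $N$ nodes form a Poisson process of
intensity
\[
\Phi(x)=\frac qZ\sum_j s(|x-c_j|),\qquad s(t)=\min(1,t^{-\delta}),
\]
where $q=n/m$ and $Z=\int_{\cO}s(|x|)\,dx=\Theta(1)$. We write
$\mu(Q)=\int_Q\Phi$, and $\rho(y)$ for the distance from $y$ to the
nearest centre.

Throughout, $n$ is large and logarithms are natural. The notation
$f\lesssim g$ means $f\le(\log n)^c g$, where $c$ depends only on the
fixed parameters, and $f\approx g$ means $f\lesssim g\lesssim f$. The
symbols $O,\Omega,\Theta$ hide only constants. An event holds w.h.p.\ if
its probability is $1-O(1/n)$.

Put $\Lambda=\log^2n$. If $X$ is Poisson, Markov's inequality for $2^{X}$
and $2^{-X}$ gives
\begin{equation}\label{eq:poisson}
\tfrac12\E X-\Lambda\le X\le2\E X+\Lambda
\end{equation}
except with probability $2^{1-\Lambda}$. So \eqref{eq:poisson} holds
w.h.p.\ for polynomially many variables at once.

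A {\em dyadic length} is one of $L,L/2,L/4,\dots$, and a {\em dyadic
square} is a half-open square of the corresponding grid. Let $d$ be the
smallest dyadic length with $md^2/L^2\ge16\Lambda$. Then $d\approx d_c$,
where $d_c=n^{\gamma-\nu/2}$ is the typical spacing of the centres. Two
densities will matter:
\[
\psi=n/L^2,\qquad \phi=\psi\,\bar d^{\,2-\delta},
\quad\text{where }\bar d=\max(1,d).
\]
Note that $\phi\le\psi$ and $q\approx\psi d^2$. The next lemma shows that
$\psi$ is the density at scales above $d$, and that $\phi$ is the density
between the clusters.

\begin{lemma}\label{lem:dens}
W.h.p.\ the centres have the following properties.
\begin{itemize}
\item[(a)] Each axis-parallel square $Q$ of side $r\in[d,L]$ has
$\mu(Q)\approx\psi r^2$.
\item[(b)] For each $y\in\cO$ and each non-increasing $g\ge0$,
\[
\sum_j g(|y-c_j|)\lesssim g(\rho(y))+\sum_{1\le i\le L/d}i\,g(id).
\]
\item[(c)] $\Phi(y)\gtrsim\phi$ for all $y$, and $\Phi(y)\lesssim\phi$
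where $\rho(y)\gtrsim d$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
By \eqref{eq:poisson}, each dyadic square of side $d/2$ holds between $1$
and $O(\Lambda)$ centres. Hence each axis-parallel square of side
$r\in[d,L]$ holds $\approx r^2/d^2$ centres. If $U$ has density
$s(|\cdot|)/Z$, then $\mu(Q)=q\,\E_U\#\{j:c_j\in Q-U\}$, which gives (a).

For (b), note that $O((i+1)\Lambda)$ centres have
$\lfloor|y-c_j|/d\rfloor=i$.

For (c), the square of side $\bar d$ centred at $y$ holds
$\gtrsim\bar d^{\,2}/d^2$ centres, and each adds
$\gtrsim q\bar d^{\,-\delta}$ to $\Phi(y)$. For the other direction use
(b) with $g=s$. Here $s(\rho(y))\lesssim s(d)$ and
$\sum_{i\ge1}i\,s(id)=O(d^{-2}\bar d^{\,2-\delta})$.
\end{IEEEproof}

From now on we condition on such centres. W.h.p., the number $N(Q)$ of
nodes in $Q$, whose mean is $\mu(Q)$, obeys \eqref{eq:poisson} for all
dyadic squares of side at least $n^{-2}$. We use no smaller ones in
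counting nodes.

\subsection{\bf Communication Model}
We identify nodes with their positions. In slot $t$, node $v$ receives
\begin{gather*}
y_v[t]=\sum_{u\ne v}h_{uv}[t]x_u[t]+z_v[t],\\
h_{uv}[t]=\sqrt G\,|u-v|^{-\alpha/2}e^{j\theta_{uv}[t]},
\end{gather*}
whether or not it transmits. Here $\alpha>2$, the noises are i.i.d.\
$\mathcal{CN}(0,N_0)$, and every node has average power at most $P$. The
array $\theta[t]$ has i.i.d.\ uniform entries, is stationary and ergodic
in $t$, and is independent of the positions. All nodes know $\theta[t]$
at time $t$. This last assumption belongs to the model of
\cite[Sec.~II]{OJTL} and \cite[Sec.~II]{NGS}, which \cite{GNCL} adopts.

Each node $u$ sends one flow to $\pi(u)$, where $\pi$ is a uniformly
random permutation of the nodes. (Forbidding fixed points multiplies our
failure probabilities by at most $3$.) If $\lambda(n)$ is the supremum of
the rates that all flows can achieve together, the capacity is
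$C(n)=n\lambda(n)$.

\section{Summary of Results}
For a dyadic length $l$, define
\begin{gather*}
k(l)=\begin{cases}\psi l^2,&l\ge d,\\ \phi l^2,&l<d,\end{cases}\\
T(l)=\frac Ll\,k(l)\min\bigl(1,k(l)l^{-\alpha}\bigr).
\end{gather*}
One may read $T(l)$ as the throughput of $L/l$ parallel MIMO links, each
of length $l$ and with $k(l)$ antennas at either end. Let $\cL$ be the
set of dyadic lengths with $k(l)\ge1$. The function $k$ is increasing and
$k(d)\ge q$. So $\cL$ consists of all dyadic lengths from some $l_0$ up
to $L$, and
\[
n^{-1/2}\le l_0\le d,\qquad \phi l_0^2<4.
\]

\begin{theorem}\label{thm:main}
W.h.p., $C(n)\approx\max_{l\in\cL}T(l)\approx n^{e_C}$, where $e_C$ is
given in Table~\ref{tab:results}.
\end{theorem}

\begin{table*}
\centering
\caption{The scaling exponent found in \cite{GNCL}. Here
$\beta=1-\nu-\delta(\gamma-\nu/2)$.\label{tab:results}}
\renewcommand{\arraystretch}{1.5}
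\begin{tabular}{|c|c|c|l|}
\hline
$e_C$ & regime & best length $l$ & conditions\\
\hline
$1$ & I & $L$ & $\alpha\gamma\le1$\\
$2-\alpha\gamma$ & I & $L$ & $\alpha\gamma>1$, $\alpha\le3$\\
$\frac{\alpha-1-\alpha\gamma}{\alpha-2}$ & II & $\psi^{1/(\alpha-2)}$ &
$\alpha\gamma>1$, $\alpha>3$,
$\frac{1-2\gamma}{\alpha-2}\ge\gamma-\frac\nu2$\\
$\max\bigl[2-\alpha\gamma+(\alpha-3)\frac\nu2,\
\gamma+\beta\frac{\alpha-1}{\alpha-2}\bigr]$ & III or IV &
$d$ or $\phi^{1/(\alpha-2)}$ &
$\alpha\gamma>1$, $\alpha>3$,
$\frac{1-2\gamma}{\alpha-2}<\gamma-\frac\nu2$, $\beta>0$\\
$\max\bigl[2-\alpha\gamma+(\alpha-3)\frac\nu2,\
\gamma+\beta\frac{\alpha+1}{2}\bigr]$ & III or V &
$d$ or $\phi^{-1/2}$ &
$\alpha\gamma>1$, $\alpha>3$,
$\frac{1-2\gamma}{\alpha-2}<\gamma-\frac\nu2$, $\beta\le0$\\
\hline
\end{tabular}
\end{table*}

In particular $\log C(n)/\log n\to e_C$ in probability, which is the
result of \cite{GNCL}. Sections~\ref{sec:upper} and~\ref{sec:lower} prove
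the first relation in the theorem. We check the second here. Put
\[
T_x(l)=\min(Lxl,\;Lx^2l^{3-\alpha}).
\]
Then $T=T_\psi$ for $l\ge d$, and $T=T_\phi\le T_\psi$ for $l<d$.

If $\alpha\gamma\le1$ or $\alpha\le3$, then $T_\psi$ is non-decreasing on
$(0,L]$. The maximum is $T(L)=\min(n,n^{2-\alpha\gamma})$, as in the
first two rows.

Now let $\alpha\gamma>1$ and $\alpha>3$. The function $T_x$ increases up
to $l=x^{1/(\alpha-2)}$, where it equals $Lx^{(\alpha-1)/(\alpha-2)}$,
and then decreases. The peak of $T_\psi$ lies below $L$. If it is at
least $d_c$, it determines the maximum, and we obtain the third row.

Otherwise $d_c>1$, because $d_c\le1$ would give $\psi=q/d_c^2>1$ and a
peak above $d_c$. Hence $\phi\approx n^\beta$. Over $l\ge d$ the maximum
is
\[
T(d)=L\psi^2d^{3-\alpha}\approx n^{2-\alpha\gamma+(\alpha-3)\nu/2}.
\]
It remains to consider $\phi^{-1/2}\le l<d$. If $\beta>0$, the peak of
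$T_\phi$ lies in this range, which gives the fourth row. If $\beta\le0$,
the best choice is $l\approx\phi^{-1/2}$, with value
$\approx L\phi^{(\alpha+1)/2}$, which gives the fifth row. The range may
contain no dyadic length, but then $\phi^{-1/2}>d/2$ and
$L\phi^{(\alpha+1)/2}\lesssim Ld^{-\alpha-1}\le T(d)$, so the row is
still correct.

\section{Upper Bounds}\label{sec:upper}
We first bend a straight cut so that it avoids the centres and the nodes.
Call a set {\em thin} if, for every dyadic $l$, it meets $O(L/l)$ dyadic
squares of side $l$.

\begin{lemma}\label{lem:detour}
Let $A\subset\cO$ have thin boundary, and let $0<r\le d$ and $K\ge1$.
Suppose that each disc of radius $3r$ centred on $\partial A$ holds at
most $K$ points of a finite set $F$. Then some $A'\supset A$ has a thin
boundary at distance at least $r/(4K)$ from $F$. Moreover, $A'\setminus A$
and $\partial A'$ lie within $2r$ of $\partial A$.
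\end{lemma}
\begin{IEEEproof}
Cover $\partial A$ by $O(L/r)$ open discs of radius $r$ centred on it.
Enlarge each disc to a radius in $[r,2r]$ for which its boundary circle
stays at distance at least $r/(4K)$ from $F$. This is possible because at
most $K$ points matter, and each excludes an interval of radii of length
$r/(2K)$. Let $A'$ be the union of $A$ and the enlarged discs. They cover
$\partial A$, so $\partial A'$ lies in the union of their circles.

For $l\le r$, each circle meets $O(r/l)$ squares of side $l$. For $l>r$,
all circles lie within $2l$ of the thin set $\partial A$. So
$\partial A'$ is thin.
\end{IEEEproof}

Start with the half torus $A_0=[0,L/2]\times[0,L)$. Apply
Lemma~\ref{lem:detour} to the centres, with $r=d$. By
Lemma~\ref{lem:dens}(b) we can take $K\approx1$. We get a set $A_1$ whose
boundary is at distance at least $a=d/(4K)\approx d$ from all centres.
By Lemma~\ref{lem:dens}(c), a dyadic square $Q$ of side $\sigma$ at
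distance at least $a/2$ from all centres has
\begin{equation}\label{eq:void}
N(Q)\lesssim1+\phi\sigma^2.
\end{equation}

Next apply Lemma~\ref{lem:detour} to $A_1$ and the nodes, with
$r=\min(l_0,a/20)\approx l_0$. A disc of radius $3r$ centred on
$\partial A_1$ is covered by $O(1)$ dyadic squares of side in $(r/2,r]$
that lie within $5r\le a/4$ of $\partial A_1$. By \eqref{eq:void} it
holds $\lesssim1$ nodes. We get a set $A_2$ whose boundary $\Gamma$ is
thin, at distance at least $0.9a$ from the centres, and at distance
$\gtrsim l_0$ from the nodes.

Let $\cS$ be the set of nodes in $A_2$ and $\cD$ the set of the others.
Since $A_2$ contains $A_0$ and lies within $3d=o(L)$ of it, each side of
the cut contains a dyadic square of side $L/8$. Thus
$|\cS|\approx|\cD|\approx N\approx n$. The cut does not depend on $\pi$,
so the number of flows from $\cS$ to $\cD$ is hypergeometric with mean
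$|\cS||\cD|/N\approx n$. By Hoeffding's inequality \cite{Hoeffding}, it
is w.h.p.\ at least half its mean.

Let $H$ be the channel matrix from $\cS$ to $\cD$. The cut-set bound
(see, e.g., \cite[Sec.~III]{OJTL}) limits the total rate of these flows
to the supremum on the right of
\begin{equation}\label{eq:cutset}
C(n)\lesssim\sup_\Sigma\E\log\det(I+H\Sigma H^*/N_0).
\end{equation}
The supremum is over input covariances $\Sigma$ that may depend on the
phases and satisfy $\E\Sigma_{uu}\le P$. We shall split $H$ into blocks
and apply the following estimate to each.

\begin{lemma}\label{lem:block}
Let $M$ be a $K\times K$ matrix, $K\ge\Lambda$, whose entries have
independent uniform phases and fixed moduli at most $w$. Let
$\Sigma\succeq0$ depend on $M$ in any way, with $\E\tr\Sigma\le K$. Then,
for an absolute constant $c$,
\[
\E\log\det(I+M\Sigma M^*)\le K\log(1+cKw^2)+e^{-K/2}.
\]
\end{lemma}
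\begin{IEEEproof}
A real $K\times K$ matrix with independent zero-mean entries bounded by
$w$ has operator norm $O(w\sqrt K)$, except with probability $2e^{-K}$
\cite[Thm.~4.4.5]{Vershynin}. Apply this to the real and imaginary parts
of $M$. For a suitable $c\ge1$ and $b=cKw^2$, we get $\|M\|^2\le b$
except with probability $4e^{-K}$. Also $\|M\|^2\le Kb$ always. By the
arithmetic--geometric mean inequality,
\begin{align*}
&\log\det(I+M\Sigma M^*)\le K\log(1+\|M\|^2\tr\Sigma/K)\\
&\qquad\le K\log(1+b\tr\Sigma/K)+K\log^+(\|M\|^2/b).
\end{align*}
Take expectations, using Jensen's inequality for the first term. The
second contributes at most $4Ke^{-K}\log K\le e^{-K/2}$.
\end{IEEEproof}

Assign each pair $(u,v)\in\cS\times\cD$ to the {\em block}
$B=(l,Q,Q')$, where $l$ is the dyadic length with $l/2<|u-v|\le l$, and
$Q\ni u$, $Q'\ni v$ are dyadic squares of side $l$. Let $H_B$ keep the
entries of $H$ assigned to $B$, so that $H=\sum_BH_B$.

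The shortest segment from $u$ to $v$ meets $\Gamma$. Hence
$l\gtrsim l_0$, and only $O(\log n)$ lengths occur. Also $Q$ and $Q'$ lie
within $3l$ of a point of $\Gamma$, so there are $O(L/l)$ blocks of
length $l$. Each receiver appears in at most $J=O(\log n)$ blocks.

We claim that, for every $\Sigma$,
\begin{equation}\label{eq:split}
\log\det\Bigl(I+\frac{H\Sigma H^*}{N_0}\Bigr)\le
\sum_B\log\det\Bigl(I+\frac{JH_B\Sigma H_B^*}{N_0}\Bigr).
\end{equation}
Let $X\sim\mathcal{CN}(0,\Sigma)$. Give the receivers of each block $B$ a
separate output $Y_B=H_BX+Z_B$, with independent noises of variance
$N_0/J$. By adding these outputs and some further noise, the receivers
can reproduce the true channel output. The $Y_B$ are independent given
$X$. So the left side of \eqref{eq:split} is at most $\sum_BI(X;Y_B)$,
which is the right side.

Consider a block of length $l$. If $l\le a/20$, put $l'=\max(l,l_0)$. Its
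squares are then at distance at least $a/2$ from the centres, and
\eqref{eq:void} applies. If $l>a/20$, put $l'=\max(l,d)$ and apply
Lemma~\ref{lem:dens}(a) to the dyadic squares of side $l'$ containing
them. In both cases
\[
l'\in\cL,\qquad l'\approx l,\qquad N(Q),N(Q')\lesssim k(l').
\]
Pad the block with zeros to a size $K\approx k(l')$ with $K\ge\Lambda$,
and use Lemma~\ref{lem:block} with $w^2=JPG(l/2)^{-\alpha}/N_0$. The
expected contribution of the block to \eqref{eq:split} is
\[
\lesssim k(l')\min\bigl(1,k(l')\,l'^{-\alpha}\bigr).
\]
Here we used $\log(1+x)\lesssim\min(1,x)$ for $x\le n^{O(1)}$, and
$e^{-K/2}\le L^{-\alpha}$. The blocks of length $l$ therefore contribute
$\lesssim T(l')$ in total. Summing over the $O(\log n)$ lengths gives
$C(n)\lesssim\max_{\cL}T$.

\section{Lower Bounds}\label{sec:lower}
We begin with two lemmas that hold for any fixed placement of the nodes.
The first says that the network can imitate one with weaker links and
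with phases drawn in advance.

\begin{lemma}\label{lem:emulate}
Fix $\eta>0$ and gains $g_{uv}\ge0$ with $g_{uv}\le|h_{uv}|$ for
$u\ne v$. Let $\vartheta[1],\dots,\vartheta[\tau]$ be independent arrays
of i.i.d.\ uniform phases, known to all nodes in advance. Let each node
$u$ hold symbols $x_u[1],\dots,x_u[\tau]$. With probability tending to
$1$ as $\tau\to\infty$, within $4\tau$ slots every node $v$ can obtain
\[
\sum_u\bigl(g_{uv}e^{j\vartheta_{uv}[t]}+\varepsilon_{uv}[t]\bigr)x_u[t]
+z_v[t],\qquad 1\le t\le\tau,
\]
where $|\varepsilon_{uv}[t]|\le\eta$ and the $z_v[t]$ are fresh i.i.d.\
$\mathcal{CN}(0,N_0/2)$ noises. Each symbol is transmitted twice.
\end{lemma}
\begin{IEEEproof}
Node $v$ can add the term $u=v$ itself. For $u\ne v$, choose
$\omega_{uv}$ with $\cos\omega_{uv}=g_{uv}/|h_{uv}|$. Then
\[
\tfrac12|h_{uv}|\bigl(e^{j(\vartheta_{uv}+\omega_{uv})}
+e^{j(\vartheta_{uv}-\omega_{uv})}\bigr)=g_{uv}e^{j\vartheta_{uv}}.
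\]
So it suffices to send the symbols of index $t$ in one slot with phases
close to $\vartheta[t]+\omega$ and in one with phases close to
$\vartheta[t]-\omega$, and to average the two receptions.

Divide the space of phase arrays into $p$ equal boxes, so small that
$h_{uv}$ varies by at most $\eta$ within each. The arrays
$\vartheta[t]+\omega$ are independent and uniform, so each box contains
$(1+o(1))\tau/p$ of them, with probability tending to $1$. By the ergodic
theorem, the true phases likewise visit each box $(2+o(1))\tau/p$ times
in $2\tau$ slots. In each slot the nodes serve the first unserved index
whose box contains the current phases, and stay silent if there is none.
All indices are then served. Another $2\tau$ slots deal with
$\vartheta[t]-\omega$. The choice of slots does not depend on the noise.
\end{IEEEproof}

Suppose that disjoint {\em teams} of $k$ nodes each are given. A {\em
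hop} is a pair $(u,v)$ of distinct nodes, attached to a team that
contains $u$ or $v$ and whose members are all within $3l$ of both.

\begin{lemma}\label{lem:hop}
Any set of hops with no common endpoints can be served simultaneously,
each at rate $\Omega(\min(1,kl^{-\alpha}))$. The constant depends only on
$G,P,N_0,\alpha$.
\end{lemma}
\begin{IEEEproof}
Each team has at most $k$ hops attached to it. Put
$g=\sqrt G(3l)^{-\alpha/2}$ and $b=1/(g\sqrt k)$. Each sender $u$ uses an
independent random codebook of i.i.d.\ signs, and has a codeword
$\xi_u\in\{\pm1\}^\tau$ to send. We apply Lemma~\ref{lem:emulate} twice.

In the first stage, sender $u$ transmits $b\xi_u$. We set $g_{ur}=g$ for
every member $r$ of the team of its hop, and all other gains to zero.
Let $\vartheta$ be the phases and $y_r$ the signal obtained by $r$.

In the second stage, each team member $r$ transmits $by_r$. For each hop
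$(u,v)$ and each $r$ in its team, we set $g_{rv}=g$ and choose the phase
\[
\vartheta'_{rv}=-\vartheta_{ur}.
\]
All other gains are zero, and all other phases are drawn afresh. Distinct
pairs $(r,v)$ use distinct entries of $\vartheta$, so $\vartheta'$ again
has i.i.d.\ uniform entries, as the lemma requires.

Ignore the terms $\varepsilon$ for the moment, and omit the index $t$.
Let $r$ range over the team of the hop $(u,v)$, and $u'$ over the senders
attached to that team. Then
\begin{align*}
y_r&=\frac1{\sqrt k}\sum_{u'}e^{j\vartheta_{u'r}}\xi_{u'}+z_r,\\
y'_v&=\frac1{\sqrt k}\sum_re^{-j\vartheta_{ur}}y_r+z'_v\\
&=\xi_u+\frac1k\sum_r\sum_{u'\ne u}
e^{j(\vartheta_{u'r}-\vartheta_{ur})}\xi_{u'}\\
&\qquad+\frac1{\sqrt k}\sum_re^{-j\vartheta_{ur}}z_r+z'_v.
\end{align*}
The terms of the last expression are uncorrelated, and the double sum has
fewer than $k^2$ of them. Therefore $\E[\xi_uy'_v]=1$,
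$\E|y'_v|^2\le2+N_0$ and $\E|y_r|^2\le1+N_0$. These signals are i.i.d.\
in $t$.

The terms $\varepsilon$ change each signal by at most
$c_1\eta(1+\sum|z_r|)$, where the sum is over all team members and $c_1$
depends on the network but not on $\tau$ or $\eta\le1$. Fix $\eta$ small
enough. By the law of large numbers, with probability tending to $1$ the
true signals satisfy
\[
\sum_t\xi_u[t]\operatorname{Re}y'_v[t]>\frac\tau2,\qquad
\|y'_v\|^2,\ \|y_r\|^2\le(3+N_0)\tau.
\]
Node $v$ looks for a codeword whose correlation with
$\operatorname{Re}y'_v$ exceeds $\tau/2$. A wrong codeword is independent
of $y'_v$. By Hoeffding's inequality, given the bound on $\|y'_v\|$, it
passes this test with probability at most $e^{-\tau/(8(3+N_0))}$. So each
hop reliably carries $\Omega(\tau)$ bits.

The scheme takes $8\tau$ slots and energy $O(b^2\tau)$ per node. A node
that would exceed this energy falls silent, which we count as an error.
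Adding $O(b^2\tau)$ idle slots meets the power constraint, and leaves the
rate $\Omega(\min(1,b^{-2}))=\Omega(\min(1,kl^{-\alpha}))$. Finally, by
averaging, we can fix the codebooks and the lists of phases.
\end{IEEEproof}

\subsection{\bf Transport}
Fix $l\in\cL$. We show that $C(n)\gtrsim T(l)$ w.h.p., using the
following partition, which is constructed in the next subsection.

\begin{lemma}\label{lem:cells}
There is a partition of $\cO$ into dyadic squares, called cells, that
depends only on $l$ and the centres and has this property. Each cell $Q$,
with side $\sigma$ and midpoint $y$, satisfies $n^{-2}\le\sigma\le l$ and
\begin{gather}
\mu(Q)\gtrsim k(l),\label{eq:supply}\\
\int_{\cO}\Phi(x)\min\Bigl(1,\frac\sigma{|x-y|}\Bigr)dx
\lesssim\frac{nl}L.\label{eq:load}
\end{gather}
The implied factors do not depend on $l$.
\end{lemma}

We may assume that $k(l)$ exceeds any given power of $\log n$. If it does
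not, then $l<d$, and we multiply $l$ by a poly-logarithmic power of two.
This keeps $l\le L$ and costs only a poly-logarithmic factor in $T(l)$.
By \eqref{eq:supply} and \eqref{eq:poisson}, we can then choose in every
cell a team of the same size $k\approx k(l)$.

Give each flow an independent uniform waypoint in $\cO$, and join its
source and its destination to the waypoint by shortest segments. A
segment from $x$ to a uniform point meets the cell $Q$ with probability
$O(\min(1,\sigma/|x-y|))$. Indeed, its direction has bounded density.
When the torus is unrolled, only $O(1)$ copies of $Q$ are within reach,
and for $|x-y|\ge2\sigma$ each subtends an angle $O(\sigma/|x-y|)$ at
$x$.

The nodes, marked with the waypoints of their outgoing flows, form an
independently marked Poisson process. The same holds for the incoming
flows. So the number of segments of either kind that meet $Q$ is Poisson,
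with mean $\lesssim nl/L$ by \eqref{eq:load}. Since $nl/L\ge k(l)\ge1$,
it follows from \eqref{eq:poisson} that w.h.p.\ every cell is met by
$\lesssim nl/L$ flows.

For each flow, choose among the cells that it meets a chain of distinct
cells from source to destination, in which consecutive cells touch. In
each cell, share the flows passing through it evenly among the members of
its team. Each member is then responsible for at most
\[
\Delta\lesssim\frac{nl}{L\,k(l)}
\]
flows, where $\Delta\ge1$. A flow travels from its source, through the
responsible members along its chain, to its destination, and is decoded
at each step. Steps from a node to itself are omitted. Every other step
has an endpoint in a team and stays within two touching cells of side at
most $l$. It is therefore a hop attached to that team.

A node is an endpoint of at most $2\Delta+2$ hops. Greedy colouring
splits the hops into at most $4\Delta+3$ classes, each with no common
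endpoints. Serving the classes in turn by Lemma~\ref{lem:hop} gives
\[
C(n)\gtrsim\frac n\Delta\min(1,kl^{-\alpha})\gtrsim T(l).
\]

\subsection{\bf Access}
It remains to prove Lemma~\ref{lem:cells}. Close to a centre, a uniform
grid may be overloaded by the traffic entering and leaving the cluster.
Smaller cells remove the overload, and the higher density there keeps
them populated. This takes the place of a separate access phase.

\begin{IEEEproof}[Proof of Lemma~\ref{lem:cells}]
Start with the dyadic grid of side $l$. If $l\ge d$, keep it. If $l<d$,
repeatedly split into four any square $Q$ whose side $\sigma$ satisfies
\begin{equation}\label{eq:rule}
\sigma\,d/l>1+\inf_Q\rho.
\end{equation}
Every square created in this way has $\sigma>l/(2d)\ge n^{-1/2}/2$,
because $\phi l^2\ge1$ and $\phi d^2\le n$. So the process stops, and the
sides are as claimed.

For a cell of the initial grid, \eqref{eq:supply} follows from
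Lemma~\ref{lem:dens}(a) if $l\ge d$, and from Lemma~\ref{lem:dens}(c) if
$l<d$. Any other cell $Q$ has a parent, of side $2\sigma\le l$, that
satisfied \eqref{eq:rule}. Put $R=2\sigma d/l$. Then $1<R\le d$. The
parent has diameter at most $\sqrt2R$ and comes within $R$ of a centre,
so all of $Q$ lies within $3R$ of that centre. Since $\delta>2$,
\[
\mu(Q)\gtrsim q\sigma^2R^{-\delta}
=\frac{ql^2}{4d^2}R^{2-\delta}
\gtrsim\psi l^2d^{2-\delta}=k(l).
\]

For \eqref{eq:load}, consider a centre $c_j$ at distance $t$ from $y$. We
have
\[
\int_{\cO}\frac{s(|x-c_j|)}{|x-y|}\,dx=O\Bigl(\frac1{1+t}\Bigr).
\]
For $t\le1$ this holds because $s$ is bounded and integrable over the
plane. For $t>1$, the region $|x-y|\ge t/2$ contributes $O(1/t)$. On the
rest, $s=O(t^{-\delta})$, so the contribution is $O(t^{1-\delta})$.

Put $g(t)=\min(1,\sigma/(1+t))$. By Lemma~\ref{lem:dens}(b), the left
side of \eqref{eq:load} is
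\[
\lesssim q\sum_jg(|y-c_j|)\lesssim q\,g(\rho(y))+q\sigma L/d^2.
\]
Now $g(\rho(y))\le l/d$. This is trivial if $l\ge d$, and otherwise it
holds because \eqref{eq:rule} fails for $Q$. Since $q\approx nd^2/L^2$,
both terms are $\lesssim nl/L$.
\end{IEEEproof}

Choosing $l$ to maximize $T$ completes the proof of
Theorem~\ref{thm:main}.

\section{Conclusions}
Up to poly-logarithmic factors, the capacity of a clustered random
network is the maximum of one function of the hop length. The five
regimes of \cite{GNCL} are the five places where that maximum can occur.
Our scheme makes full use of the fast fading and the channel knowledge
that the model provides, and its delay is very large. It simplifies the
proof of the capacity theorem, but does not replace hierarchical schemes
when delay matters or the fading is slow.

\end{document}
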